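\documentclass{article}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\rm R}}
\newcommand{\K}{{\bf K}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large A Short Proof of the Chen--Mo--Shen Formula\\ for the Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Mo and Shen proved that a Finsler metric of scalar curvature with S-curvature ${\bf S}=(n+1)c(x)F$ has flag curvature $\K=3c_{x^m}y^m/F+\sigma(x)$. We obtain this formula by taking one divergence of the expression that defines the Riemann curvature and discarding every term that is a gradient in $y$. No connection, Bianchi identity or Ricci identity enters this argument. We also give a short proof of their classification of locally projectively flat Randers metrics with isotropic S-curvature.
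\end{abstract}

\section{Introduction}

The flag curvature of a Finsler metric $F$ depends on a tangent plane and on a direction $y$ in that plane. When it depends only on the base point $x$ and on $y$, the metric is said to be {\it of scalar curvature}. In general the function $\K(x,y)$ is far from constant in $y$. Its variation is governed by the S-curvature ${\bf S}$, which measures how the geodesic flow changes volume. Chen, Mo and Shen determined this variation completely when ${\bf S}$ is isotropic \cite[Theorem 1.1]{CMS}. Our purpose is to give a simpler proof of their theorem. All manifolds are connected and have dimension $n\geq 2$.

\begin{thm}[Chen--Mo--Shen]\label{main}
Let $F$ be a Finsler metric of scalar curvature on an $n$-dimensional manifold $M$. If ${\bf S}=(n+1)c(x)F$ for a function $c$ on $M$, then
\be
\K=3\,\frac{c_{x^m}(x)y^m}{F(x,y)}+\sigma(x) \label{formula}
\ee
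for a function $\sigma$ on $M$. Moreover, $\K$ is independent of $y$ if and only if $c$ is constant.
\end{thm}

The case of constant $c$ is due to Mo \cite{Mo}. The proofs known to us all pass through his identity
\be
{\bf S}_{\cdot k|m}y^m-{\bf S}_{|k}=-\frac13\Big\{2K^m_{\ k\cdot m}+K^m_{\ m\cdot k}\Big\}, \label{chi}
\ee
or an equivalent form of it. Here $K^i_{\ k}$ is the Riemann curvature, and the dot and the bar denote vertical and horizontal covariant derivatives. In \cite{CMS}, (\ref{chi}) is derived from the Chern connection, a Bianchi-type identity for the Landsberg curvature, and two Ricci identities for the distortion. It was later understood as an identity for sprays, which equates two expressions for the $\chi$-curvature \cite{Sh13,LS15,Sh20,LS24}. In that form it can be checked in coordinates, by expanding both traces on the right and matching the result with the left side.

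Our proof does not use (\ref{chi}). It rests on the observation that the function $\sigma:=\K-3c_{x^m}y^m/F$ is independent of $y$ as soon as $\sigma FF_{y^k}$ is a gradient in $y$. Hence the whole calculation can be done modulo such gradients. The four terms that define $K^i_{\ k}$ then reduce to two, a single trace suffices, and neither the Ricci curvature nor the derivative of ${\bf S}_{\cdot k}$ along geodesics appears. The congruence we obtain is a weak form of (\ref{chi}), so we claim a shorter route and not a new curvature identity. The final step, a curl contracted with $y$, also occurs in the proof of Schur's lemma by Bucataru and Cre\c{t}u \cite{BC}.

\bigskip

The principal application of Theorem \ref{main} in \cite{CMS} concerns Randers metrics $F=\alpha+\beta$, where $\alpha$ is a Riemannian metric and $\beta$ is a $1$-form with $\|\beta\|_\alpha<1$. Such a metric is locally projectively flat exactly when $\beta$ is closed and $\alpha$ has constant sectional curvature $\mu$ (see \cite{ChS}). Around any point there are then coordinates, centered at that point, in which
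\be
\alpha=\frac{\sqrt{(1+\mu|x|^2)|y|^2-\mu\langle x,y\rangle^2}}{1+\mu|x|^2}. \label{model}
\ee
We also reprove the resulting classification \cite[Theorem 1.3]{CMS}.

\begin{thm}[Chen--Mo--Shen]\label{randers}
Let $F=\alpha+\beta$ be a locally projectively flat Randers metric with ${\bf S}=(n+1)c(x)F$, and let $\mu$ be the sectional curvature of $\alpha$. Then $\mu+4c^2$ vanishes everywhere or nowhere, and
\be
\K=3\Big\{\frac{c_{x^k}y^k}{F}+c^2\Big\}+\mu=\frac34(\mu+4c^2)\frac{F(x,-y)}{F(x,y)}+\frac{\mu}{4}. \label{KR}
\ee
Scale $F$ so that $\mu\in\{-1,0,1\}$, and use the coordinates of (\ref{model}). Below, $\lambda\in\R$ and $a\in\R^n$ are constants.
\begin{enumerate}
\item[(A)] If $\mu+4c^2=0$, then $c$ is constant and $\K=-c^2$. For $c=0$ the metric is locally Minkowskian. For $c\neq0$ we have $\mu=-1$, $\K=-1/4$ and
\[
F=\alpha\pm\Big\{\frac{\langle x,y\rangle}{1-|x|^2}+\frac{\langle a,y\rangle}{1+\langle a,x\rangle}\Big\},\qquad |a|<1.
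\]
\item[(B)] If $\mu+4c^2\neq0$, then $F=\alpha-2c_{x^k}y^k/(\mu+4c^2)$, where
\begin{align*}
\mu=-1:\quad & c=\frac{\lambda+\langle a,x\rangle}{2\sqrt{(\lambda+\langle a,x\rangle)^2\pm(1-|x|^2)}}, && |a|^2<\lambda^2\pm1;\\
\mu=0:\quad & c=\frac{\pm1}{2\sqrt{\lambda+2\langle a,x\rangle+|x|^2}}, && |a|^2<\lambda;\\
\mu=1:\quad & c=\frac{\lambda+\langle a,x\rangle}{2\sqrt{1+|x|^2-(\lambda+\langle a,x\rangle)^2}}, && \lambda^2+|a|^2<1.
\end{align*}
\end{enumerate}
\end{thm}

Our proof of Theorem \ref{randers} is independent of Theorem \ref{main}. Dividing $\beta$ by $\sqrt{1-\|\beta\|^2_\alpha}$ makes it a closed conformal $1$-form, and the problem becomes linear. In particular, case (A) no longer depends on the classification of projectively flat Randers metrics of constant flag curvature. Deforming $\beta$ to a closed conformal form is a known technique, developed by Yu \cite{Yu}, who also lists these forms on space forms. The results of \cite{CMS} on the mean Landsberg curvature and on compact manifolds are not discussed here.

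\section{Preliminaries}

We recall the definitions and two textbook formulas \cite{ChS,Sh01}. Put $L=F^2/2$ and $g_{ij}=L_{y^iy^j}$. The geodesic flow is generated by
\[
D=y^j\frac{\pa}{\pa x^j}-2G^j\frac{\pa}{\pa y^j},\qquad G^i=\frac12g^{il}\big\{L_{x^ky^l}y^k-L_{x^l}\big\}.
\]
We abbreviate $G^i_j=G^i_{y^j}$ and $G^i_{jk}=G^i_{y^jy^k}$. The {\it Riemann curvature} is defined by
\be
K^i_{\ k}=2G^i_{x^k}-y^jG^i_{x^jy^k}+2G^jG^i_{jk}-G^i_jG^j_k. \label{Riem}
\ee
The metric is of scalar curvature $\K$ when
\be
K^i_{\ k}=\K F^2\delta^i_k-\K FF_{y^k}\,y^i. \label{scalar}
\ee
The function $\K$ is positively homogeneous of degree zero in $y$.

Let $v(x)\,dx^1\cdots dx^n$ be the Busemann--Hausdorff volume form. Thus $v(x)$ is the volume of the Euclidean unit ball divided by that of $\{y\in\R^n : F(x,y)<1\}$. The {\it S-curvature} is ${\bf S}=D\ln\big(\sqrt{\det(g_{ij})}/v\big)$.

The two formulas we need are
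\be
F_{x^k}-G^j_kF_{y^j}=0,\qquad\quad {\bf S}=G^m_m-y^m(\ln v)_{x^m}. \label{basic}
\ee
For completeness, here is their verification. Geodesics have constant speed, so $DL=0$, and the definition of $G^i$ reads $D(L_{y^k})=L_{x^k}$. Differentiating these two equations in $y$ gives
\[
2L_{x^k}-2G^j_kL_{y^j}=0,\qquad Dg_{kl}-2G^j_lg_{jk}=L_{x^ky^l}-L_{x^ly^k}.
\]
The first equation is the first formula. Contracting the second with $g^{kl}$ gives $D\ln\det(g_{ij})=2G^m_m$, which is the second formula.

\section{Proof of Theorem \ref{main}}

Replacing the coordinate $x^1$ by $\int v\,dx^1$, we may assume that $v\equiv1$. By (\ref{basic}), the hypothesis becomes
\be
G^m_m=(n+1)cF. \label{hyp}
\ee
Fix $x$, and write $A_k\equiv B_k$ if $A_k-B_k=Q_{y^k}$ for some smooth function $Q$ on $T_xM\setminus\{0\}$. This relation is preserved by differentiation in $y$.

By the product rule, $y^jG^i_{x^jy^k}\equiv-G^i_{x^k}$ and $G^jG^i_{jk}\equiv-G^i_jG^j_k$. So for each $i$, (\ref{Riem}) reduces to
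\[
K^i_{\ k}\equiv3\big(G^i_{x^k}-G^i_jG^j_k\big).
\]
Differentiate with respect to $y^i$ and sum over $i$. The term $G^i_jG^j_{ik}=\frac12(G^i_jG^j_i)_{y^k}$ drops out, and (\ref{hyp}) and (\ref{basic}) give
\[
(K^i_{\ k})_{y^i}\equiv3\Big(\frac{\pa}{\pa x^k}-G^j_k\frac{\pa}{\pa y^j}\Big)G^i_i=3(n+1)c_{x^k}F\equiv-3(n+1)c_{x^m}y^mF_{y^k}.
\]
On the other hand, $\K FF_{y^k}$ is homogeneous of degree one, so (\ref{scalar}) gives
\[
(K^i_{\ k})_{y^i}\equiv-(n+1)\K FF_{y^k}.
\]
Comparing the two, we find that $\sigma:=\K-3c_{x^m}y^m/F$ satisfies $\sigma FF_{y^k}\equiv0$. A gradient has zero curl, hence
\[
\sigma_{y^k}F_{y^l}=\sigma_{y^l}F_{y^k}.
\]
Contract with $y^l$. Since $\sigma$ is homogeneous of degree zero, the result is $\sigma_{y^k}F=0$. As $T_xM\setminus\{0\}$ is connected, $\sigma$ depends on $x$ alone. This proves (\ref{formula}).

If $dc\neq0$ at $x$, then $c_{x^m}y^m/F$ takes both signs on $T_xM\setminus\{0\}$. So by (\ref{formula}), $\K$ is independent of $y$ if and only if $dc=0$ on $M$. \qed

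\bigskip

The only property of $v$ used above is that it is a positive function of $x$. The proof therefore applies to the S-curvature of any volume form. It also covers the known extension to ${\bf S}=(n+1)cF+\eta$ with $\eta$ a closed $1$-form: write $\eta=dh$ locally and replace $v$ by $ve^h$.

\section{Proof of Theorem \ref{randers}}

We use two standard facts \cite{ChS}. First, if $F$ satisfies Hamel's equation $F_{x^ky^l}y^k=F_{x^l}$, then
\be
G^i=Py^i,\qquad P=\frac{F_{x^k}y^k}{2F},\qquad \K F^2=P^2-P_{x^k}y^k. \label{flat}
\ee
Second, the volume density of a Randers metric $F=\alpha+\beta$, with $\alpha^2=a_{ij}y^iy^j$, is
\[
v=\phi^{-(n+1)}\sqrt{\det(a_{ij})},\qquad \phi:=(1-\|\beta\|_\alpha^2)^{-1/2}.
\]

Work in the coordinates of (\ref{model}). There $\alpha$ satisfies Hamel's equation, and so does $F$, because $\beta$ is closed. Let a prime denote differentiation along the geodesic flow of $\alpha$, so that $\alpha'=0$. By (\ref{flat}), the factor $P$ of $F$ exceeds that of $\alpha$ by $q:=\beta'/(2F)$. Since $\alpha$ has zero S-curvature and flag curvature $\mu$, (\ref{basic}) and (\ref{flat}) give
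\be
{\bf S}=(n+1)\Big(q+\frac{\phi'}{\phi}\Big),\qquad \K F^2=\mu\alpha^2+q^2-q'. \label{SK}
\ee
The hypothesis on ${\bf S}$ is thus $\beta'+2(\alpha+\beta)\phi'/\phi=2c(\alpha+\beta)^2$. Its odd and even parts in $y$ yield
\be
d\phi=2c\phi\beta,\qquad \beta'=2c(\alpha^2-\beta^2). \label{parts}
\ee
The second equation is the Chen--Shen criterion \cite{CS} for closed $\beta$.

Now put
\[
W:=\phi\beta,\qquad f:=2c\phi,\qquad\mbox{so that}\qquad \phi^2=1+\|W\|_\alpha^2.
\]
By (\ref{parts}), $W$ is closed and $W'=f\alpha^2$. In terms of the Levi-Civita connection of $\alpha$, this says that $W_{i|j}=fa_{ij}$. Commuting covariant derivatives in constant curvature $\mu$ gives
\[
f_{x^k}a_{ij}-f_{x^j}a_{ik}=\mu(W_ja_{ik}-W_ka_{ij}).
\]
Taking a trace, we arrive at the linear system
\be
W_{i|j}=fa_{ij},\qquad df=-\mu W. \label{linear}
\ee
From (\ref{linear}) and $d\phi=f\beta$ we see that
\[
\kappa:=f^2+\mu\phi^2=(\mu+4c^2)\phi^2
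\]
is constant on $M$, and that
\be
2\,dc=d(f/\phi)=-(\mu+4c^2)\beta. \label{dc}
\ee
So $\kappa=0$ is case (A) and $\kappa\neq0$ is case (B), and (\ref{dc}) gives the expression for $F$ in (B). Substituting $q=c(\alpha-\beta)$, (\ref{parts}) and (\ref{dc}) into (\ref{SK}), we obtain
\[
\K F=\mu\Big(\alpha-\frac{\beta}{2}\Big)+3c^2(\alpha-\beta).
\]
By (\ref{dc}), this is (\ref{KR}). In case (A) it follows that $c$ is constant and $\K=\mu/4=-c^2$. It remains to solve (\ref{linear}).

\bigskip
\noindent{\bf Case 1}: $\mu=0$. Here $f$ is a constant $p$, $\kappa=p^2$, and $W=\langle u+px,y\rangle$ for some $u\in\R^n$. Hence $\phi^2=1+|u+px|^2$. If $p=0$, then $c=0$ and $\beta$ has constant coefficients, so $F$ is locally Minkowskian. If $p\neq0$, then $c=p/(2\phi)$ has the form stated in (B), with $a=u/p$ and $\lambda=|a|^2+p^{-2}$.

\bigskip
\noindent{\bf Case 2}: $\mu=\pm1$. Let $w=\sqrt{1+\mu|x|^2}$. The Christoffel symbols of (\ref{model}) are $-(w_{x^i}\delta^k_j+w_{x^j}\delta^k_i)/w$, and $w_{x^ix^j}=\mu wa_{ij}$. Therefore (\ref{linear}) gives
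\[
(wf)_{x^ix^j}=w\,(f_{|i|j}+\mu fa_{ij})=0.
\]
(Up to a constant factor, $wf$ is the auxiliary function used in \cite{CMS} for case (B).) Thus $f=(p+\langle u,x\rangle)/w$ with $p\in\R$ and $u\in\R^n$. At the origin $f=p$ and $\|W\|_\alpha=|u|$, so
\be
\kappa=p^2+\mu(1+|u|^2). \label{kappa}
\ee

If $\kappa=0$, then $\mu=-1$, $|u|<|p|$ and $\phi=|f|$. Hence $\beta=W/\phi=\pm d\ln|f|$. This is the metric in (A), with $a=u/p$.

If $\kappa\neq0$, put $(\lambda,a)=(p,u)/\sqrt{|\kappa|}$ and let $s$ be the sign of $\kappa$. Since $\phi^2=\mu(\kappa-f^2)$,
\[
c=\frac{f}{2\phi}=\frac{\lambda+\langle a,x\rangle}{2\sqrt{\mu\,\{sw^2-(\lambda+\langle a,x\rangle)^2\}}}.
\]
Dividing (\ref{kappa}) by $|\kappa|$ shows that $|a|^2<\mu(s-\lambda^2)$. For $\mu=1$ this forces $s=1$, and we have the third line of (B). For $\mu=-1$ we have the first line, with $\pm1=-s$. \qed

\end{document}
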